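\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\textbf{Optimal Queue Design: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Che and Tercieux showed that a designer who controls admission, removal, priority and information in a regular Markovian queue can do no better than to cap the queue, serve agents in order of arrival, and reveal nothing beyond her recommendations. This paper gives a short, self-contained proof of their theorem under the same hypotheses. The cap follows from a single mean-preserving contraction of the queue-length distribution. The incentive to stay follows from an induction on a linear recursion. The proof uses no duality, differential equations or truncation, and it treats finite and infinite caps together.

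\medskip\noindent\textbf{JEL Classification Numbers}: C61, D47, D83
\end{abstract}

\section{Introduction}

Whoever runs a waiting line must persuade people to join it and then to remain in it. She can decide who is admitted or sent away, who is served next, and what the waiting agents are told. \citet{CT} optimize over all these instruments at once. Under a regularity condition on arrival and service rates, their main theorem finds an optimal design that (i) admits agents up to a cutoff and removes no one, (ii) serves them first-come-first-served (FCFS), and (iii) gives them no information beyond the recommendation to join or stay.

The design is simple, but its proof is long. To obtain the cutoff, Che and Tercieux truncate an infinite linear program, apply duality, perturb a saddle point in two separate cases, and pass to the limit. To show that agents stay, they study a nonlinear system of differential equations for likelihood ratios. An infinite cutoff requires a further approximation, based on the Picard--Lindel\"of theorem in $\ell^1$ and Gr\"onwall's inequality. \emph{How much of this does the theorem need?} I keep their relaxed program and their existence argument, and replace the rest by two observations.

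The first concerns the cutoff. Suppose that the flow into queue length $j$ is restricted although the queue sometimes grows beyond $j$. Scale down the probabilities on each side of $j$ and put the freed mass at $j$, keeping the mean fixed. The new distribution is feasible, and by concavity neither the designer nor the agents lose. It also leaves the queue empty less often. Hence an optimal distribution that is empty least often comes from a cutoff.

The second concerns waiting. Under FCFS, write the probability of being in position $\ell$ at a later time as the probability of \emph{entering} in position $\ell$, multiplied by a weight. The weights obey a linear recursion, and regularity is the inequality that keeps them nonincreasing in $\ell$. Positions worth waiting in thus receive at least as much weight as positions that are not. An agent who was willing to join is therefore willing to stay.

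\smallskip
\textbf{Related Literature.} The study of queue caps with strategic agents goes back to \citet{Naor}. \citet{Lazar} shows that a cap maximizes throughput under a bound on mean delay in a class of queueing networks. \citet{LI} write a signaling problem for a single-server queue as an infinite linear program in the steady-state distribution and prove that a threshold is optimal; \citet{AIM} extend this approach to heterogeneous users. Perturbing the steady-state distribution is a familiar method in this literature. In particular, one case of the proof in \citet{CT} scales down a lower tail. The step taken here is to scale both tails so that the mean is unchanged, which removes the need for a multiplier.

The model, the theorem and the relaxed program are due to \citet{CT}, as are the formula for expected waiting times and the insight that beliefs improve in the likelihood-ratio order under FCFS. Theirs is the only proof of the full theorem that I know. The survey by \citet{Che} works with constant arrival and service rates; for the cutoff, it sketches the Lagrangian argument and refers to the original paper.

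The tools used below are classical. The accounting over cycles is Little's law \citep{Little}, argued in the manner of \citet{Jewell}. Running a chain on a Poisson clock is uniformization \citep{Jensen}, and its use to prove monotonicity by induction is familiar from \citet{Lippman} and \citet{KK}. The passage from probabilities to weights adapts the usual device of dividing a birth-and-death law by its invariant distribution. No result of Che and Tercieux is assumed.

\section{Model and Preliminaries}

The setting is that of \citet{CT}. Time is continuous.

\paragraph{Payoffs.} An agent gains $V>0$ if he is served and pays $C>0$ per unit of time in the queue, time in service included. Staying out or leaving has continuation value zero. The service provider earns $R>0$ per service.

\paragraph{Primitive process.} When the queue has length $k\in\mathbb Z_+$, arrivals occur at rate $\lambda_k\ge0$ and services at rate $\mu_k$. Here $\lambda_0>0$, $0=\mu_0<\mu_1\le\mu_2\le\cdots$, and $\bar\mu\triangleq\sup_k\mu_k<\infty$.

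\begin{definition}
The service process is \textsf{regular} if $k\mapsto\mu_k$ is concave on $\mathbb Z_+$. The primitive process is \textsf{regular} if, in addition, $\lambda_{k+1}-\lambda_k\le\mu_{k+1}-\mu_k$ for all $k\ge1$.
\end{definition}

A regular primitive process has bounded arrival rates, since $\lambda_k\le\lambda_1+\bar\mu$ for $k\ge1$.

\paragraph{Designer's policy.} An agent's \emph{position} $\ell\in\{1,\dots,k\}$ is his rank by arrival time among those present. A policy has three parts.

\smallskip
$\bullet$ \textbf{Entry and exit rule:} At length $k$, an arrival is admitted with probability $x_k$. The agent in position $\ell$ is removed at rate $y_{k,\ell}\ge0$. He is also removed with probability $z_{k,\ell}$ when a newcomer is admitted; these events are mutually exclusive across $\ell$.

\smallskip
$\bullet$ \textbf{Queueing rule:} Position $\ell$ is served at rate $q_{k,\ell}\ge0$, where $\sum_{\ell\in S}q_{k,\ell}\le\mu_{|S|}$ for every set $S$ of positions and $\sum_{\ell=1}^kq_{k,\ell}=\mu_k$. \textbf{FCFS} is the rule $q_{k,\ell}=\mu_\ell-\mu_{\ell-1}$, which meets these requirements when $\mu$ is concave.

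\smallskip
$\bullet$ \textbf{Information rule:} For each time $t\ge0$ spent in the queue, a rule $I$ specifies a distribution of the agent's posteriors $\gamma^t$ over $(k,\ell)$, consistent with Bayes' rule and a steady-state prior. Under \textbf{no information}, he conditions only on having been admitted and on still being in the queue.

\paragraph{Steady state.} A policy must induce an invariant distribution $p$ of the queue length:
\begin{equation}
\lambda_kx_k\Big(1-\sum_\ell z_{k,\ell}\Big)p_k=\Big(\mu_{k+1}+\sum_\ell y_{k+1,\ell}\Big)p_{k+1}\quad\text{for all }k\ge0.\tag{$B$}\label{B}
\end{equation}
The entry/exit rule is then said to \emph{generate} $p$. Agents enter at rate $\Lambda\triangleq\sum_k\lambda_kx_kp_k$. If $\Lambda>0$, an entrant finds $k$ agents present with probability $\lambda_kx_kp_k/\Lambda$.

\paragraph{Incentives.} For an agent in state $(k,\ell)$, let $\sigma_{k,\ell}$ be the probability of eventual service and $\tau_{k,\ell}$ the expected remaining time in the queue. Agents obey the recommendations to join and stay if
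\begin{equation}
\sum_{k,\ell}\gamma^t_{k,\ell}\,(V\sigma_{k,\ell}-C\tau_{k,\ell})\ge0\quad\text{for all $t\ge0$ and all posteriors $\gamma^t$ induced by $I$.}\tag{$IC$}\label{IC}
\end{equation}
The constraint is vacuous if no one is admitted.

\paragraph{Problem statement.} Fix a welfare weight $\alpha\in[0,1]$. The flow payoffs of the agents and of the designer at length $k$ are
\[
h(k)\triangleq V\mu_k-Ck\qquad\text{and}\qquad f(k)\triangleq(1-\alpha)R\mu_k+\alpha h(k).
\]
Both vanish at $0$ and are bounded above, and both are concave if the service process is regular. The designer's problem is
\begin{equation}
\sup_{p,x,y,z,q,I}\ \sum_kp_kf(k)\quad\text{subject to \eqref{B} and \eqref{IC}.}\tag*{$[P]$}
\end{equation}

\section{Main Result}

\begin{definition}
A \textsf{cutoff policy} with cap $K\in\mathbb Z_+\cup\{\infty\}$ has $y=z=0$ and $x_k=1$ for $k\le K-2$. If $K$ is finite, it also has $x_k=0$ for $k\ge K$ and, when $K\ge1$, $x_{K-1}\in(0,1]$.
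\end{definition}

The following is Theorem 1 of \citet{CT}.

\begin{theorem}\label{thm:main}
For every regular primitive process, $[P]$ has an optimal solution consisting of (i) a cutoff policy, (ii) FCFS, and (iii) no information.
\end{theorem}

Section \ref{sec:cutoff} bounds the value of $[P]$ by that of a relaxed program and solves the latter with a cutoff. Section \ref{sec:fcfs} shows that this solution can be made incentive compatible. Complete proofs are in the Appendix.

\subsection{Optimality of the Cutoff Policy}\label{sec:cutoff}

The relaxed program $[P']$ maximizes $\sum_kp_kf(k)$ over distributions $p$ on $\mathbb Z_+$ subject to
\begin{align}
\sum_kp_kh(k)&\ge0,\tag{$IR$}\label{IR}\\
\mu_{k+1}p_{k+1}&\le\lambda_kp_k\quad\text{for all }k\ge0.\tag{$B'$}\label{Bp}
\end{align}
By \eqref{Bp}, $p_k=0$ implies $p_{k+1}=0$. The support of $p$ is therefore an initial segment of $\mathbb Z_+$, and $p_0>0$. By \eqref{IR}, the mean of $p$ is at most $V\bar\mu/C$.

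\begin{lemma}\label{lem:relax}
Let the primitive process be regular. If $(p,x,y,z,q,I)$ is feasible in $[P]$, then $p$ is feasible in $[P']$.
\end{lemma}

The reason is that agents who are willing to join must break even on average. The next result says which solution of $[P']$ to select.

\begin{theorem}\label{thm:cutoff}
Let the service process be regular. Then $[P']$ has optimal solutions, one of which has the least $p_0$. Any such solution is generated by a cutoff policy.
\end{theorem}

Intuitively, waiting costs depend only on the mean queue length, whereas a concave service rate makes dispersion costly. Turning agents away from a short queue while allowing long queues to form creates dispersion that the designer could avoid.

\subsection{Optimality of FCFS with No Information}\label{sec:fcfs}

Fix a cutoff policy with $K\ge1$ that generates $p$, and put $\tilde\lambda_k\triangleq\lambda_kx_k$. By \eqref{B}, an entrant starts in position $\ell\ge1$ with probability
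\begin{equation}\label{eq:entry}
\gamma_\ell\triangleq\tilde\lambda_{\ell-1}p_{\ell-1}/\Lambda=\mu_\ell p_\ell/\Lambda .
\end{equation}

\begin{lemma}\label{lem:weights}
Let the primitive process be regular and the queueing rule be FCFS. For each $t\ge0$ there are finite weights $w_1(t)\ge w_2(t)\ge\cdots\ge0$ such that, $t$ units of time after entry, an agent is still in the queue and in position $\ell$ with probability $\gamma_\ell w_\ell(t)$.
\end{lemma}

An agent's payoff from joining turns out to be a positive multiple of $\sum_\ell p_\ell h(\ell)$. His payoff from staying is a positive multiple of the same sum with the weights $w_\ell(t)$ inserted. The nonnegative terms of the sum come first, so nonincreasing weights cannot turn it negative.

\begin{theorem}\label{thm:fcfs}
Let the primitive process be regular. If a cutoff policy generates a distribution satisfying \eqref{IR}, then that policy satisfies \eqref{IC} under FCFS with no information.
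\end{theorem}

Theorem \ref{thm:main} follows. Take the cutoff policy of Theorem \ref{thm:cutoff}, together with FCFS and no information. This design attains the value of $[P']$. It is feasible in $[P]$ by Theorem \ref{thm:fcfs}, and no feasible design does better by Lemma \ref{lem:relax}.

\section{Concluding Remarks}

\textbf{General queueing and information rules.} The online appendix of \citet{CT} extends the theorem to history-dependent rules. That class is defined by the identities $\Lambda\bar\sigma=\sum_kp_k\mu_k$ and $\Lambda\bar\tau=\sum_kkp_k$, where $\bar\sigma$ and $\bar\tau$ are an entrant's ex ante service probability and expected wait. Averaging the constraints at entry gives $V\bar\sigma-C\bar\tau\ge0$, which is \eqref{IR}. The design found here is thus optimal in the larger class as well.

\smallskip
\textbf{Other objectives and entry rules.} The proof uses only that $f$ is concave and bounded above, so the designer may also bear a convex, increasing cost of housing the queue. The proof of Theorem \ref{thm:fcfs} applies to any nonincreasing entry rule without removals.

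\smallskip
\textbf{Other results of Che and Tercieux.} Their paper also bounds the optimal cap from below, compares beliefs at any two dates, and shows that FCFS is necessary for optimality on a rich domain. These statements are not part of Theorem \ref{thm:main}, and they are neither used nor reproved here. In particular, it suffices to compare each date with the date of entry.

\appendix
\section*{Appendix}

\section{Proofs from Section \ref{sec:cutoff}: The Cutoff Policy}

\subsection{Proof of Lemma \ref{lem:relax}}

Clearly \eqref{B} implies \eqref{Bp}. If $p_0=1$, then \eqref{IR} is trivial. Otherwise, divide time into cycles at the moments when the queue empties. A cycle has finite mean length $m$, and the expected time it spends at length $k$ is $mp_k$.\footnote{This standard fact holds for the cycles between entries to a fixed state in any irreducible, nonexplosive Markov chain with invariant distribution $p$ \citep[Section II.4]{Asmussen}. The queue length is irreducible on the support of $p$, and nonexplosive because arrival rates are bounded.}

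The agents who enter during a cycle also leave during it. Their total payoff is $V$ times the number of services, less $C$ times the time integral of the queue length, so its expectation is $m\sum_kp_kh(k)$. Counted entrant by entrant, the same expectation is $m\sum_kp_k\lambda_kx_ku_k$, where $u_k$ is the expected payoff of an entrant who finds $k$ agents present. This last expression is $m\Lambda$ times an entrant's ex ante payoff. That payoff is the average over posteriors of the left side of \eqref{IC} at $t=0$, and so is nonnegative. \qed

\subsection{Proof of Theorem \ref{thm:cutoff}}

\textbf{Existence.} The point mass at $0$ is feasible. Feasible distributions have uniformly bounded means, so any sequence of them has a subsequence converging pointwise to a distribution. Since $h$ and $f$ are bounded above, Fatou's lemma makes $\sum_kp_kh(k)$ and $\sum_kp_kf(k)$ upper semicontinuous in the distribution $p$. The feasible set is therefore compact, and the set of maximizers is nonempty and compact. Let $p$ be a maximizer with the least $p_0$.

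\medskip\noindent
\textbf{Contraction.} Suppose that $\mu_jp_j<\lambda_{j-1}p_{j-1}$ and $p_{j+1}>0$ for some $j\ge1$. The numbers
\[
a\triangleq\sum_{k>j}(k-j)p_k\qquad\text{and}\qquad b\triangleq\sum_{k<j}(j-k)p_k
\]
are positive and finite. For small $\varepsilon>0$, form $p'$ by multiplying $p_k$ by $1-\varepsilon a$ for $k<j$ and by $1-\varepsilon b$ for $k>j$, and adding the removed mass to $p_j$.

Then $p'$ satisfies \eqref{Bp}. The constraint at $k=j-1$ was slack, the one at $k=j$ is relaxed, and every other constraint has both sides multiplied by the same factor. The removed mass has mean $j$, since
\[
\sum_{k\ne j}(p_k-p'_k)(k-j)=-\varepsilon ab+\varepsilon ba=0 .
\]
By Jensen's inequality, moving it to $j$ lowers the expectation of neither of the concave functions $h$ and $f$. So $p'$ is also a maximizer. But $p'_0<p_0$, a contradiction.

Hence \eqref{Bp} binds at $k$ whenever $p_{k+2}>0$. Let $K\triangleq\sup\{k:p_k>0\}$. Set $x_k\triangleq\mu_{k+1}p_{k+1}/(\lambda_kp_k)\in(0,1]$ for $k<K$, $x_k\triangleq0$ for $k\ge K$, and $y=z=0$. This rule generates $p$ and has $x_k=1$ for $k\le K-2$, so it is a cutoff policy. \qed

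\section{Proofs from Section \ref{sec:fcfs}: FCFS with No Information}

Under FCFS without removals, an agent leaves position $\ell$ at total rate $\mu_\ell$, whatever happens behind him. He advances to $\ell-1$ at rate $\mu_{\ell-1}$ and is served at rate $\mu_\ell-\mu_{\ell-1}$.

\subsection{Proof of Lemma \ref{lem:weights}}

Since $x$ is nonincreasing with values in $[0,1]$ and $\mu$ is nondecreasing, regularity gives
\begin{equation}\label{eq:reg}
\tilde\lambda_{\ell+1}-\tilde\lambda_\ell\le x_\ell(\lambda_{\ell+1}-\lambda_\ell)\le\mu_{\ell+1}-\mu_\ell\qquad(\ell\ge1).
\end{equation}

Let the agent's moves occur at the rings of a Poisson clock of rate $\bar\mu$. At each ring, each move has probability equal to its rate divided by $\bar\mu$, and otherwise he stays where he is. The probability $g^n_\ell$ that he is unserved and in position $\ell$ after $n$ rings satisfies
\[
g^0_\ell=\gamma_\ell,\qquad \bar\mu\,g^{n+1}_\ell=(\bar\mu-\mu_\ell)\,g^n_\ell+\mu_\ell\,g^n_{\ell+1}.
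\]
By \eqref{eq:entry}, $\mu_\ell\gamma_{\ell+1}=\tilde\lambda_\ell\gamma_\ell$. Hence $g^n_\ell=\gamma_\ell w^n_\ell$, where the numbers $w^n_\ell\ge0$ are defined for all $\ell\ge1$ by
\[
w^0_\ell=1,\qquad \bar\mu\,w^{n+1}_\ell=(\bar\mu-\mu_\ell)\,w^n_\ell+\tilde\lambda_\ell\,w^n_{\ell+1}.
\]
If $w^n$ is nonincreasing in $\ell$, then so is $w^{n+1}$, because
\[
\bar\mu\,w^{n+1}_\ell\ \ge\ (\bar\mu-\mu_\ell+\tilde\lambda_\ell)\,w^n_{\ell+1}\ \ge\ (\bar\mu-\mu_{\ell+1}+\tilde\lambda_{\ell+1})\,w^n_{\ell+1}\ \ge\ \bar\mu\,w^{n+1}_{\ell+1}.
\]
The outer inequalities use the monotonicity of $w^n$, and the middle one is \eqref{eq:reg}. Thus every $w^n$ is nonincreasing, and $w^n_\ell\le w^n_1\le1/\gamma_1<\infty$. Averaging over the number of rings by time $t$ gives the required weights, $w_\ell(t)\triangleq\sum_{n\ge0}e^{-\bar\mu t}\frac{(\bar\mu t)^n}{n!}\,w^n_\ell$. \qed

\subsection{Proof of Theorem \ref{thm:fcfs}}

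If $K=0$, there is nothing to prove. Otherwise every entrant is eventually served. His expected wait $\tau_\ell$ from position $\ell$ satisfies $\mu_\ell\tau_\ell=1+\mu_{\ell-1}\tau_{\ell-1}$ with $\tau_0\triangleq0$, so $\tau_\ell=\ell/\mu_\ell$. By \eqref{eq:entry},
\[
\gamma_\ell\,(V-C\tau_\ell)=p_\ell h(\ell)/\Lambda .
\]
Let $\ell^*\ge1$ be the first integer at which $h$ is negative; it exists because $\mu$ is bounded. By concavity, $h$ remains negative from there on. The weights of Lemma \ref{lem:weights} therefore satisfy $w_\ell(t)h(\ell)\ge w_{\ell^*}(t)h(\ell)$ for every $\ell\ge1$, and \eqref{IR} yields
\[
\sum_{\ell\ge1}\gamma_\ell w_\ell(t)\,(V-C\tau_\ell)=\frac1\Lambda\sum_{\ell\ge1}w_\ell(t)\,p_\ell h(\ell)\ \ge\ \frac{w_{\ell^*}(t)}{\Lambda}\sum_{\ell\ge1}p_\ell h(\ell)\ \ge\ 0 .
\]
The sums converge absolutely, since the weights are bounded and $p$ has finite mean. Dividing by the probability of still being in the queue, which is at least $e^{-\bar\mu t}$, gives \eqref{IC} under no information at every $t\ge0$. \qed

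\end{document}
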